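\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsfonts}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newcounter{Theorem}
\numberwithin{equation}{section}
\numberwithin{Theorem}{section}

\theoremstyle{plain}
\newtheorem{thm}[Theorem]{Theorem}
\newtheorem{lem}[Theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[Theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{ex}[Theorem]{Example}

\begin{document}

\title{The range of spectral shift functions of order two and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}


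\begin{abstract}
For every $n\ge2$ we determine which real integrable functions are spectral shift functions of order $n$. In odd order all of them are. In even order they are exactly the nonnegative functions that agree almost everywhere with a lower semicontinuous function. For $n=2$ this answers a question of Gesztesy, Pushnitski, and Simon \cite{gps}, by an extension of the interior majorization argument of Bownik and Jasper \cite{bj}.
\end{abstract}

\maketitle

\section{Introduction}

The theory of spectral shift functions rests on Krein's trace formula \cite{kr}, which is now known for Taylor remainders of every order. Throughout the paper $H$ and $V$ are self-adjoint operators on a separable complex Hilbert space, $H$ may be unbounded, and $\Sp_p$ is the Schatten class.

\begin{thm}[Trace formula]\label{trace}
Let $n\in\N$ and $V\in\Sp_n$. There is a unique real-valued function $\eta_n=\eta_n(\,\cdot\,;H,V)\in L^1(\R)$ such that for every Schwartz function $f$,
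\begin{equation}\label{tf}
\tr\bigg(f(H+V)-\sum_{k=0}^{n-1}\frac1{k!}\frac{d^k}{dt^k}f(H+tV)\Big|_{t=0}\bigg)=\int_\R f^{(n)}(\lambda)\,\eta_n(\lambda)\,d\lambda .
\end{equation}
\end{thm}

Krein proved the case $n=1$, and Koplienko \cite{ko} proved the case $n=2$. The remaining cases were conjectured by Koplienko and settled by Potapov, Skripka, and Sukochev \cite{pss}. One calls $\eta_n$ the spectral shift function of order $n$. This paper concerns the inverse problem of deciding which integrable functions have the form $\eta_n$.

For $n=1$ the answer is classical. Krein's analysis of rank one perturbations, combined with direct sums, shows that every real integrable function occurs, and that every nonnegative one occurs with $V\ge0$. For $n=2$ there is a restriction, since $\eta_2\ge0$. Gesztesy, Pushnitski, and Simon \cite{gps} showed that every nonnegative Riemann integrable function with compact support is a Koplienko function $\eta_2$. They asked for a description of all Koplienko functions, and in particular whether Lebesgue integrability is enough. In higher orders even the sign was found only recently. A theorem of Hein\"avaara \cite{he} on pairs of matrices implies that $\eta_n\ge0$ when $n$ is even or $V\ge0$, and Pradhan and Skripka \cite{ps} proved this in infinite dimensions. We know of no earlier restriction on a general $\eta_n$ besides integrability and sign.

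Our approach comes from a different inverse problem. Bownik and Jasper \cite{bj} described the diagonals of self-adjoint operators with a given finite spectrum by a trace condition and a family of inequalities, which they call interior majorization. To prove necessity, they cut the basis in two at a threshold and sum the diagonals of spectral projections over each part. Kadison's theorem \cite{k1,k2} extracts an integer from these sums, and the slack in each inequality becomes a sum of nonnegative terms. We observe that this slack is a value of a Koplienko function, and that the same cut can be made at every real threshold for an arbitrary $H$. Each nonnegative term is lower semicontinuous in the threshold, and in a spectral gap Kadison's integer is the negative of the slope. It turns out that there are no other constraints.

To measure semicontinuity, for a nonnegative $\eta\in L^1(\R)$ and $r>0$ set
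\begin{equation}\label{omega}
\omega_\eta(r)=\int_\R\Big(\eta(\lambda)-\essinf_{|x-\lambda|<r}\eta(x)\Big)\,d\lambda .
\end{equation}
This is a one-sided version of the averaged modulus of smoothness \cite{sp}. It tends to $0$ with $r$ exactly when $\eta$ agrees a.e.\ with a lower semicontinuous function, see Remark \ref{reg}. Our main result solves the inverse problem in all orders, even with $H$ given in advance.

\begin{thm}\label{main}
Let $n\ge2$. Suppose that the spectrum of $H$ contains an interval $J$, and that $\eta\in L^1(\R)$ is real-valued and vanishes outside $J$. There exists $V\in\Sp_n$ with $\eta_n(\,\cdot\,;H,V)=\eta$ if and only if either:
\begin{enumerate}
\item $n$ is odd, or
\item $n$ is even and
\begin{equation}\label{cond}
\eta\ge0\qquad\text{and}\qquad \lim_{r\to0}\omega_\eta(r)=0.
\end{equation}
\end{enumerate}
For $n$ of either parity, $V$ can be chosen positive if and only if \eqref{cond} holds.
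\end{thm}

The assumption on $J$ excludes no function, since we may take $J=\R$. If $\eta$ has compact support, then $H$ may be taken bounded, which is the setting of \cite{gps}. In particular, Lebesgue integrability is not enough, see Example \ref{cantor}. Gaps in the spectrum of $H$ impose a further condition, which corresponds to the trace condition in \cite{bj}.

\begin{thm}\label{gaps}
Let $X\subseteq\R$ be closed and nonempty, and let $\eta\in L^1(\R)$. There exist $H$ with $\sigma(H)=X$ and $V\in\Sp_2$ with $\eta_2(\,\cdot\,;H,V)=\eta$ if and only if \eqref{cond} holds and, on each component of $\R\setminus X$, the function $\eta$ agrees a.e.\ with a convex function whose right derivative takes only integer values.
\end{thm}

The rate of convergence in \eqref{cond} tells how small the perturbation can be.

\begin{thm}\label{schatten}
Let $n$ be even, let $n-1<p<n$, and let $\eta\in L^1(\R)$ have compact support. There exist a bounded $H$ and $V\in\Sp_p$ with $\eta_n(\,\cdot\,;H,V)=\eta$ if and only if
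\begin{equation}\label{condp}
\eta\ge0\qquad\text{and}\qquad\int_0^1\omega_\eta(r)\,r^{p-n-1}\,dr<\infty.
\end{equation}
\end{thm}

We do not obtain analogues of Theorem \ref{gaps} for $n>2$ or of Theorem \ref{schatten} for odd $n$. In order two, the necessity of \eqref{cond} and of the gap condition needs only Kadison's theorem and standard facts on double operator integrals \cite{bs}. The quantitative estimate for all orders also uses Hein\"avaara's theorem, which lets us place a second threshold on the size of $V$. The sufficiency proofs fill the region under the graph of $\eta$ by direct sums of simple pairs, an idea taken from \cite{gps}.

\section{Necessity of semicontinuity}

This section proves the necessity parts of the three theorems. Iterating Duhamel's formula shows that \eqref{tf} is equivalent to
\begin{equation}\label{four}
\int_\R e^{i\tau\lambda}\eta_n(\lambda)\,d\lambda=\int_{\Sigma}\tr\big(e^{is_0\tau(H+V)}Ve^{is_1\tau H}\cdots Ve^{is_n\tau H}\big)\,ds,\qquad\tau\in\R.
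\end{equation}
Here $\Sigma$ is the simplex $\{s_j\ge0,\ s_0+\dots+s_n=1\}$, with Lebesgue measure of total mass $1/n!$. We use the following standard consequences freely. The function $\eta_n$ has integral $\tr(V^n)/n!$, is additive over direct sums, and vanishes outside any interval containing $\sigma(H)\cup\sigma(H+V)$. For $u\ne0$, the pair $(uH+t,uV)$ has spectral shift function $u^n|u|^{-1}\eta_n((\lambda-t)/u)$. In dimension one, with $H=t$ and $H+V=s$, Taylor's formula shows that $\eta_n$ equals
\begin{equation}\label{scalar}
\Delta_{s,t}(\lambda)=\begin{cases}\sgn(s-t)\dfrac{(s-\lambda)^{n-1}}{(n-1)!}&\text{if $\lambda$ lies strictly between $s$ and $t$},\\[1ex] 0&\text{otherwise}.\end{cases}
\end{equation}

We need one half of Kadison's theorem \cite{k1,k2}, in the form given in \cite[Remark 2.1]{bj}.

\begin{thm}[Kadison]\label{kad}
Let $\{p_i\}_{i\in I_0\cup I_1}$ be a diagonal of an orthogonal projection, where $I_0\cap I_1=\varnothing$. If $C=\sum_{i\in I_0}p_i$ and $D=\sum_{i\in I_1}(1-p_i)$ are both finite, then $C-D\in\Z$.
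\end{thm}

\begin{defn}
A function on $\R$ is \emph{lower regular} if it is integrable and agrees a.e.\ with a lower semicontinuous function taking values in $[0,\infty]$.
\end{defn}

\begin{remark}\label{reg}
Lower regularity is equivalent to \eqref{cond}. Indeed, as $r$ decreases to $0$, the essential infimum in \eqref{omega} increases to a lower semicontinuous function $\eta_*$. We have $\eta_*\le\eta$ at Lebesgue points, and $\eta_*$ dominates every lower semicontinuous representative of $\eta$. The equivalence follows because $\omega_\eta(r)\to\int(\eta-\eta_*)$ by monotone convergence.

An integrable countable sum of lower regular functions is lower regular. If $g,h\ge0$ are integrable and $g$ has finite essential variation $\Var g$, then
\begin{equation}\label{bv}
\omega_{g+h}(r)\le\omega_g(r)+\|h\|_1\le 2r\Var g+\|h\|_1 .
\end{equation}
In particular, such a function $g$ is lower regular.
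\end{remark}

\begin{thm}\label{nec2}
If $V\in\Sp_2$, then $\eta_2(\,\cdot\,;H,V)$ is lower regular. On each component of $\R\setminus\sigma(H)$ it agrees a.e.\ with a convex function whose right derivative is integer-valued.
\end{thm}

\begin{proof}
Put $A=H+V$, and let $E_A$ and $E_H$ be the spectral measures of $A$ and $H$. Left multiplication by $e^{iuA}$ and right multiplication by $e^{iuH}$ are commuting unitary groups on the Hilbert space $\Sp_2$. The joint spectral measure of the vector $V$ is the finite measure $\nu$ on $\R^2$ with
\[
\nu(S\times T)=\|E_A(S)VE_H(T)\|_2^2 .
\]
The Taylor remainder in \eqref{tf} for the function $e^{i\tau\lambda}$ is
\[
i\int_0^\tau e^{i(\tau-u)H}V(e^{iuA}-e^{iuH})\,du .
\]
We insert $e^{iuA}-e^{iuH}=i\int_0^ue^{ivA}Ve^{i(u-v)H}\,dv$, take the trace, and divide by $(i\tau)^2$. This gives
\begin{equation}\label{four2}
\begin{aligned}
\int e^{i\tau\lambda}\eta_2(\lambda)\,d\lambda&=\int_0^1(1-u)\tr\big(Ve^{iu\tau A}Ve^{i(1-u)\tau H}\big)\,du\\
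&=\int_{\R^2}\int_0^1(1-u)e^{i\tau(us+(1-u)t)}\,du\,d\nu(s,t).
\end{aligned}
\end{equation}
As $\tau\to\infty$, the averages
\[
\frac1\tau\int_0^\tau e^{iuA}Ve^{-iuH}\,du=\frac{e^{i\tau A}e^{-i\tau H}-\mathbf I}{i\tau}
\]
converge in $\Sp_2$ to an operator of squared norm $\nu\{s=t\}$, by the mean ergodic theorem. Their operator norms are at most $2/\tau$. Hence $\nu\{s=t\}=0$, and we may define $d\rho=(s-t)^{-2}d\nu$.

For $s\ne t$, the inner integral in \eqref{four2} equals $(s-t)^{-2}\int e^{i\tau\lambda}\Delta_{s,t}(\lambda)\,d\lambda$. Therefore $\eta_2$ agrees a.e.\ with
\begin{equation}\label{cut}
\eta(\lambda):=\int\Delta_{s,t}(\lambda)\,d\rho=\int_{t<\lambda<s}(s-\lambda)\,d\rho+\int_{s<\lambda<t}(\lambda-s)\,d\rho .
\end{equation}
Each $\Delta_{s,t}$ is nonnegative and lower semicontinuous. By Fatou's lemma the same is true of $\eta$.

Next we identify $\rho$. For bounded Borel sets $S$ and $T$ at positive distance, $Z=E_A(S)E_H(T)$ solves the equation $AZ-ZH=E_A(S)VE_H(T)$. By \cite{bdm},
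\[
Z=\int k(u)\,e^{iuA}E_A(S)VE_H(T)e^{-iuH}\,du,
\]
where $k\in L^1(\R)$ satisfies $\int k(u)e^{iux}du=1/x$ for $|x|\ge\dist(S,T)$. Consequently,
\begin{equation}\label{rho}
\rho(S\times T)=\|E_A(S)E_H(T)\|_2^2 .
\end{equation}
By monotone convergence, \eqref{rho} also holds for unbounded sets at positive distance.

Let $G$ be a component of $\R\setminus\sigma(H)$. The measure $\rho$ is carried by $\R\times\sigma(H)$, so the conditions $t<\lambda$ and $t>\lambda$ do not depend on $\lambda\in G$. On both regions in \eqref{cut} we have $|s-t|\ge\dist(\lambda,\sigma(H))$, so the integrals are finite. They are integrals of the convex functions $(s-\lambda)_+$ and $(\lambda-s)_+$ of $\lambda$. Thus $\eta$ is convex on $G$, with right derivative $D(\lambda)-C(\lambda)$, where
\[
C(\lambda)=\rho\{t<\lambda<s\}<\infty,\qquad D(\lambda)=\rho\{s\le\lambda<t\}<\infty .
\]
Let $P=E_A((\lambda,\infty))$ and $Q=E_H((\lambda,\infty))$. Choose orthonormal bases $\{e_i\}_{i\in I_0}$ of the kernel of $Q$ and $\{e_i\}_{i\in I_1}$ of its range, and set $p_i=\langle Pe_i,e_i\rangle$. By \eqref{rho},
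\[
C(\lambda)=\|P(\mathbf I-Q)\|_2^2=\sum_{i\in I_0}p_i,\qquad D(\lambda)=\|(\mathbf I-P)Q\|_2^2=\sum_{i\in I_1}(1-p_i).
\]
Theorem \ref{kad} shows that $D(\lambda)-C(\lambda)\in\Z$.
\end{proof}

\begin{remark}
Formula \eqref{cut} is related both to the usual proof of Klein's inequality and to interior majorization. To see the second connection, let $0\le A\le\mathbf I$ have diagonal $\{d_i\}$ with $\sum\min(d_i,1-d_i)<\infty$. Fix $\alpha\in(0,1)$, and let $H$ be the projection onto the closed span of $\{e_i:d_i\ge\alpha\}$. Then $A-H\in\Sp_2$, and \eqref{cut} reads
\[
\eta(\alpha)=\sum_{d_i<\alpha}\langle(A-\alpha)_+e_i,e_i\rangle+\sum_{d_i\ge\alpha}\langle(\alpha-A)_+e_i,e_i\rangle .
\]
When $A$ has finite spectrum and $\alpha$ is an eigenvalue, this is the slack in the majorization inequality, in the form in which it appears in the proof of \cite[Theorem 2.3]{bj}.
\end{remark}

In higher orders we have no formula like \eqref{cut}. We shall instead split $\eta_n$ into a nonnegative function of bounded variation and a small nonnegative remainder. Positivity comes from the following result \cite{he}.

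\begin{thm}[Hein\"avaara]\label{hein}
For any two Hermitian matrices $A$ and $B$ of the same size there is a positive measure $\mu$ on $\R^2$ with the following property. Let $f$ be a measurable function such that $f(u)/u$ is locally integrable, and put $\tilde f(u)=\int_0^1f(us)\frac{1-s}{s}\,ds$. Then
\[
\tr\tilde f(xA+yB)=\int_{\R^2}f(xa+yb)\,d\mu(a,b)\qquad\text{for all }x,y\in\R.
\]
\end{thm}

For Hermitian matrices $H$ and $V$, let $W$ be the linear functional on $\R[a,b]$ that sends $a^jb^k$ to the average of the traces of all words with $j$ letters $H$ and $k$ letters $V$. For every polynomial $f$ we have $W(f(b))=\tr f(V)$ and $W(f(a+tb))=\tr f(H+tV)$. Differentiating the second identity gives
\begin{equation}\label{W}
W\big(f^{(k)}(a+tb)\,b^k\big)=\frac{d^k}{dt^k}\tr f(H+tV).
\end{equation}

\begin{lem}\label{kappa}
Let $H$ and $V$ be Hermitian matrices, let $R>\|V\|$, and let $I$ be a compact interval containing $\sigma(H+tV)$ for all $t\in[-1,2]$. For each $t\in[0,1]$ there is a finite positive measure $\kappa_t$ on $I\times[-R,R]$ such that
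\begin{equation}\label{kap}
W\big(q(a+tb)\,\varphi(b)\big)=\int q(\lambda)\,\varphi''(\beta)\,d\kappa_t(\lambda,\beta)
\end{equation}
for all polynomials $q$ and $\varphi$ with $\varphi(0)=\varphi'(0)=0$.
\end{lem}

\begin{proof}
The left side of \eqref{kap} defines a linear functional of $q(\lambda)\varphi''(\beta)$ on $\R[\lambda,\beta]$. It is enough to show that it is nonnegative whenever $q\ge0$ on $I$ and $\varphi''\ge0$ on $[-R,R]$. Indeed, a polynomial that is strictly positive on the rectangle has positive coefficients in a Bernstein basis of high degree. It is therefore a sum of such products, and the Riesz representation theorem applies.

Write $\varphi(\beta)=\sum_{k\ge2}c_k\beta^k$. For $\lambda\in I$, let $\mu_\lambda$ be the measure of Theorem \ref{hein} for the pair $(H-\lambda,V)$. Taking $f(u)=(|u|-R)_+$ shows that $\mu_\lambda$ is carried by $\{|b|\le R\}$. Taking $f(u)=u_+^{k-1}$ gives
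\begin{equation}\label{power}
\tr(H+tV-\lambda)_+^{k-1}=k(k-1)\int(a+tb)_+^{k-1}\,d\mu_\lambda(a,b).
\end{equation}
Let $\theta\ge0$ be a smooth function with compact support in $(-1,2)$. Integration by parts gives
\[
\frac{(-1)^k}{(k-1)!}\int\theta^{(k)}(t)\,(a+tb)_+^{k-1}\,dt=|b|\,b^{k-2}\,\theta(-a/b)
\]
for $b\neq0$, and the left side is zero for $b=0$. On $I$, the function
\[
f_k(x)=\frac1{(k-1)!}\int_Iq(\lambda)(x-\lambda)_+^{k-1}\,d\lambda
\]
is a polynomial with $f_k^{(k)}=q$. By \eqref{W} and \eqref{power},
\[
\begin{aligned}
\int\theta(t)\,W\big(q(a+tb)\varphi(b)\big)\,dt&=\sum_kc_k(-1)^k\int\theta^{(k)}(t)\tr f_k(H+tV)\,dt\\
&=\int_Iq(\lambda)\bigg(\int_{b\ne0}\theta(-a/b)\,|b|\,\varphi''(b)\,d\mu_\lambda\bigg)d\lambda\ \ge\ 0.
\end{aligned}
\]
Since $\theta$ is arbitrary and the left side of \eqref{kap} is continuous in $t$, the lemma follows.
\end{proof}

\begin{thm}\label{necn}
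Let $n\ge2$ and $V\in\Sp_n$, and suppose that $n$ is even or $V\ge0$. For $r>0$ put
\[
\Lambda(r)=\tr\min\big(|V|^n,\ r|V|^{n-1}\big).
\]
Then $\eta_n=g+h$, where $g,h\ge0$ and
\begin{equation}\label{split}
r\Var g\le C_n\Lambda(r),\qquad\|h\|_1\le C_n\Lambda(r).
\end{equation}
The constant $C_n$ depends only on $n$.
\end{thm}

\begin{proof}
{\bf Step 1:} Assume that $H$ and $V$ are matrices. For $\varphi\in C^2(\R)$ with $\varphi(0)=\varphi'(0)=0$, define a measure $M_t[\varphi]$ on $I$ by
\[
\int q\,dM_t[\varphi]=\int q(\lambda)\varphi''(\beta)\,d\kappa_t(\lambda,\beta).
\]
It is positive if $\varphi$ is convex. For every polynomial $q$ we have
\begin{equation}\label{rules}
M_t[\varphi](I)=\tr\varphi(V),\qquad\frac d{dt}\int q\,dM_t[\varphi]=\int q'\,dM_t[\beta\varphi].
\end{equation}
For polynomial $\varphi$ both identities are immediate from \eqref{kap}. The general case follows by approximating $\varphi$ in $C^2[-R,R]$, since the mass of $\kappa_t$ equals $\tr(V^2)/2$ for all $t$. Define $\varphi^\sharp(v)=\int_0^v|\varphi''(\beta)|(v-\beta)\,d\beta$, so that $(\varphi^\sharp)''=|\varphi''|$. The first identity in \eqref{rules} bounds the total variation norm:
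\begin{equation}\label{norm}
\|M_t[\varphi]\|\le\tr\varphi^\sharp(V).
\end{equation}
It also shows that $\kappa_t$ is carried by $\{\beta\ge0\}$ when $V\ge0$. Under either hypothesis we thus have $M_t[\beta^n]=M_t[|\beta|^n]$. Taylor's formula in $t$, together with \eqref{W} and \eqref{kap}, shows that the measures
\[
\eta_n(\lambda)\,d\lambda\qquad\text{and}\qquad\int_0^1w(t)\,M_t[|\beta|^n]\,dt,\qquad\text{where } w(t)=\frac{(1-t)^{n-1}}{(n-1)!},
\]
have the same moments. Both have compact support, so they are equal.

We now cut at the threshold $|\beta|=r$. Fix an even continuous function $\chi:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Define $\varphi_r$ and $\psi_r$ by
\[
\varphi_r(0)=\varphi_r'(0)=0,\qquad\varphi_r''(\beta)=n(n-1)|\beta|^{n-2}\chi(\beta/r),\qquad|\beta|^n=\varphi_r(\beta)+\beta\psi_r(\beta).
\]
Both $\varphi_r$ and $\beta\psi_r$ are convex, and $\psi_r$ is a $C^2$ function that vanishes on $[-r,r]$. For $|\beta|\ge2$ we have
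\[
\varphi_1(\beta)=c_1|\beta|-c_0,\qquad\psi_1(\beta)=\sgn(\beta)\big(|\beta|^{n-1}-c_1\big)+c_0/\beta
\]
with constants $c_0$ and $c_1$. Hence $\psi_1''$ is integrable if $n=2$, and it is $O(|\beta|^{n-3})$ if $n\ge3$. In both cases $\psi_1^\sharp(v)\le C|v|^{n-1}\one_{|v|>1}$. Since $\varphi_r(\beta)=r^n\varphi_1(\beta/r)$ and $\psi_r(\beta)=r^{n-1}\psi_1(\beta/r)$, we conclude that
\begin{equation}\label{cutoff}
\varphi_r(v)+r\psi_r^\sharp(v)\le C\min\big(|v|^n,\ r|v|^{n-1}\big).
\end{equation}

Let
\[
g=\int_0^1w(t)M_t[\beta\psi_r]\,dt,\qquad h=\int_0^1w(t)M_t[\varphi_r]\,dt .
\]
These are positive measures with sum $\eta_n\,d\lambda$, so we may identify them with their densities. By \eqref{rules} and \eqref{cutoff}, $\|h\|_1=\tr\varphi_r(V)/n!\le C\Lambda(r)$. Since $w(1)=0$, the second identity in \eqref{rules} and an integration by parts give
\[
\int q'g\,d\lambda=-w(0)\int q\,dM_0[\psi_r]-\int_0^1w'(t)\int q\,dM_t[\psi_r]\,dt .
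\]
By \eqref{norm}, the right side has modulus at most $2\tr\psi_r^\sharp(V)\sup_I|q|$. Polynomials are dense in $C^1(I)$, so $\Var g\le2\tr\psi_r^\sharp(V)\le2C\Lambda(r)/r$.

{\bf Step 2:} In the general case, choose an increasing sequence of finite rank projections $P_m$ such that the union of their ranges is a core for $H$. Put $H_m=P_mHP_m$ and $V_m=P_mVP_m$. Then $V_m\to V$ in $\Sp_n$, while $H_m\to H$ and $H_m+V_m\to H+V$ in the strong resolvent sense. By \eqref{four}, the Fourier transforms of $\eta^{(m)}=\eta_n(\,\cdot\,;H_m,V_m)$ converge pointwise to that of $\eta_n$. Since $\eta^{(m)}\ge0$, L\'evy's continuity theorem shows that the measures $\eta^{(m)}d\lambda$ are tight and converge weakly to $\eta_n\,d\lambda$.

The singular values of $V_m$ do not exceed those of $V$. Thus Step 1 gives $\eta^{(m)}=g_m+h_m$ with the bounds \eqref{split}. By Helly's theorem, a subsequence of $\{g_m\}$ converges in $L^1_{\rm loc}$ to a function $g$ with $r\Var g\le C_n\Lambda(r)$. From $0\le g_m\le\eta^{(m)}$ and tightness we get $0\le g\le\eta_n$ and $\int g_m\to\int g$ along this subsequence. Hence $h=\eta_n-g$ is nonnegative, and $\|h\|_1\le C_n\Lambda(r)$.
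\end{proof}

By \eqref{bv}, Theorem \ref{necn} gives $\eta_n\ge0$ and $\omega_{\eta_n}(r)\le3C_n\Lambda(r)$. Dominated convergence shows that $\Lambda(r)\to0$ as $r\to0$, which proves necessity in Theorem \ref{main}. For $n-1<p<n$ we have
\[
\int_0^\infty\Lambda(r)\,r^{p-n-1}\,dr=\Big(\frac1{p-n+1}+\frac1{n-p}\Big)\tr|V|^p,
\]
which proves necessity in Theorem \ref{schatten}. Necessity in Theorem \ref{gaps} is Theorem \ref{nec2}.

\section{Sufficiency of semicontinuity}

It remains to construct operators with a given spectral shift function. Each construction begins by cutting the function into simple pieces.

\begin{defn}
Fix $n\ge2$. A \emph{box of size} $u=2^{-k}$, where $k\ge0$, is a function $u^{n-1}\one_I$, where $I$ is a dyadic interval of length $u$. Its integral is $u^n$.
\end{defn}

\begin{lem}\label{boxes}
Every lower regular function $\eta$ is a.e.\ a countable sum of boxes. If $L$ is the measure of $\{\eta>0\}$, then the number $N_k$ of boxes of size $2^{-k}$ satisfies
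\begin{equation}\label{count}
N_0\le\|\eta\|_1,\qquad N_k\le2^{kn}\min\big(\|\eta\|_1,\ \omega_\eta(2^{1-k})+2^{1-k}L\big)\quad\text{for }k\ge1.
\end{equation}
\end{lem}

\begin{proof}
Let $m_k$ be the largest function that is constant on dyadic intervals of length $2^{-k}$, takes values in $2^{-k(n-1)}\Z$, and satisfies $m_k\le\eta$ a.e. Put $m_{-1}=0$. The functions $m_k$ increase a.e.\ to $\eta_*=\eta$. The difference $m_k-m_{k-1}$ is a sum of $N_k=2^{kn}\|m_k-m_{k-1}\|_1$ boxes of size $2^{-k}$. For $k\ge1$ and $u=2^{1-k}$ we have
\[
m_{k-1}(\lambda)\ge\essinf_{|x-\lambda|<u}\eta(x)-u^{n-1},
\]
and $m_{k-1}=0$ a.e.\ on $\{\eta=0\}$. Hence $\|\eta-m_{k-1}\|_1\le\omega_\eta(u)+uL$, and \eqref{count} follows.
\end{proof}

The next theorem is the sufficiency part of Theorem \ref{main}.

\begin{thm}\label{suff}
Let $n\ge2$, let $J\subseteq\sigma(H)$ be an interval, and let $\eta\in L^1(\R)$ be real-valued and vanish outside $J$. If $\eta$ is lower regular, then $\eta=\eta_n(\,\cdot\,;H,V)$ for some positive $V\in\Sp_n$. If $n$ is odd, then $\eta=\eta_n(\,\cdot\,;H,V)$ for some $V\in\Sp_n$ without any further assumption.
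\end{thm}

\begin{proof}
We first reserve enough reducing subspaces of $H$. Enumerate the pairs $(I,m)$, where $I\subseteq J$ is an open interval with rational endpoints and $m\in\N$. We choose inductively pairwise disjoint compact nowhere dense sets $F_{I,m}\subset I$ with $E_H(F_{I,m})\ne0$. This is possible because the finitely many earlier sets miss an open subinterval of $I$. That subinterval has nonzero spectral measure, and a nonzero finite measure on an interval charges some compact nowhere dense set. For each $m$, every open subinterval of $J$ now contains infinitely many of the sets $F_{I,m}$.

Consider a box $u^{n-1}\one_{[t,t+u)}$, and let $F$ be a reserved set contained in $(t,t+u/2)$. Let $H_F$ be the restriction of $H$ to the range of $E_H(F)$. Let $V_F$ be $cu$ times a rank one projection on this subspace, where $0<c\le1/2$ is fixed so that $C_nc^{n-1}\le1$. The function $\eta_F=\eta_n(\,\cdot\,;H_F,V_F)$ is nonnegative, vanishes outside $[t,t+u]$, and has integral $(cu)^n/n!$. Letting $r\to0$ in Theorem \ref{necn} gives $\Var\eta_F\le C_n(cu)^{n-1}\le u^{n-1}$, and so $\eta_F\le u^{n-1}$. Thus the box is the sum of $\eta_F$ and a nonnegative function of bounded variation. The latter carries the fraction $\gamma=1-c^n/n!$ of the integral of the box.

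Now let $\eta$ be lower regular. Split it into boxes by Lemma \ref{boxes}, and treat each box as above, using distinct sets $F_{I,1}$. The sum of the remainders is lower regular, vanishes outside $J$, and has integral $\gamma\|\eta\|_1$. Repeat the procedure on this sum using the sets $F_{I,2}$, and so on. Since $\gamma<1$, we obtain $\eta=\sum_F\eta_F$, where the sets $F$ are pairwise disjoint and
\[
\sum_F\|V_F\|_n^n=n!\,\|\eta\|_1<\infty.
\]
The operator $V=\bigoplus_FV_F$, extended by zero, is as required.

Finally, let $n$ be odd and $\eta$ arbitrary. Write $\eta$ as a sum of step functions on $J$ whose $L^1$ norms are summable. Collecting their positive and negative parts gives $\eta=\eta^+-\eta^-$ with both $\eta^\pm$ lower regular. Realize $\eta^+$ as above, using only the sets $F_{I,m}$ with $m$ even. Using the reflections of the sets with $m$ odd, realize $\eta^-(-\lambda)$ by a positive perturbation $V'$ of $-H$. Since $n$ is odd, the perturbation $-V'$ of $H$ has spectral shift function $-\eta^-$. The two perturbations act on orthogonal reducing subspaces of $H$, so their sum has spectral shift function $\eta$.
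\end{proof}

In the presence of gaps, the eigenvalues of $H$ must be placed in the set $X$.

\begin{thm}
Let $X$ and $\eta$ satisfy the conditions of Theorem \ref{gaps}. Then $\eta=\eta_2(\,\cdot\,;H,V)$ for some $H$ with $\sigma(H)=X$ and some $V\in\Sp_2$.
\end{thm}

\begin{proof}
We use two kinds of finite dimensional pairs. The first is the scalar pair \eqref{scalar} with $t\in X$. For the second, take $\alpha<\beta$ in $X$, let $H=\operatorname{diag}(\alpha,\beta)$, and let $H+V$ be the conjugate of $H$ by a rotation through an angle $\theta$. By \eqref{cut} and \eqref{rho}, its Koplienko function is
\[
\sin^2\theta\,(\Delta_{\alpha,\beta}+\Delta_{\beta,\alpha})=(\beta-\alpha)\sin^2\theta\ \one_{(\alpha,\beta)}.
\]
Finite direct sums of such pairs give every positive multiple of $\one_{(\alpha,\beta)}$. Since $\|V\|_2^2=2\int\eta_2$, it is enough to write $\eta$ as a countable sum of functions of these two kinds. A further summand with spectrum $X$ and zero perturbation then makes $\sigma(H)=X$.

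By Lemma \ref{boxes}, $\eta=\sum_ju_j\one_{I_j}$ a.e. Let $(\alpha_j,\beta_j)$ be the interior, possibly empty, of the convex hull of $X\cap\overline{I_j}$, and put
\[
\phi=\sum_ju_j\one_{(\alpha_j,\beta_j)}.
\]
This is a sum of functions of the second kind. We have $\phi\le\eta$ a.e., with equality a.e.\ on $X$. Moreover, $\phi$ is constant on each component $G=(\alpha,\beta)$ of $\R\setminus X$. Therefore $g=\eta-\phi$ is nonnegative, integrable, and convex on $G$, and its right derivative $g'$ is integer-valued. For $k\in\N$ put
\[
s_k=\sup\{\lambda\in G:g'(\lambda)\le-k\},\qquad s_k'=\inf\{\lambda\in G:g'(\lambda)\ge k\},
\]
omitting those numbers for which the set is empty. On $G$ we have
\begin{equation}\label{gapsum}
g(\lambda)=\inf_Gg+\sum_k(s_k-\lambda)_++\sum_k(\lambda-s_k')_+,
\end{equation}
because the two sides have the same derivative a.e.\ and the same infimum. If $G$ is bounded, this writes $g\one_G$ as a nonnegative multiple of $\one_G$ plus the functions $\Delta_{s_k,\alpha}$ and $\Delta_{s_k',\beta}$. If $\beta=\infty$, then integrability forces $\inf_Gg=0$, all $s_k$ are finite, and there are no $s_k'$. So only the functions $\Delta_{s_k,\alpha}$ appear. The case $\alpha=-\infty$ is symmetric. Summing \eqref{gapsum} over all components completes the decomposition.
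\end{proof}

The construction in Theorem \ref{suff} fills only a fixed fraction of each box, which is too wasteful for Theorem \ref{schatten}. The following lemma fills a box efficiently.

\begin{lem}\label{unit}
Let $n$ be even and $n-1<p<n$. There is a pair $(H,V)$ with $0\le H\le\mathbf I$, $V\in\Sp_p$, and $\eta_n(\,\cdot\,;H,V)=\one_{[0,1]}$.
\end{lem}

\begin{proof}
Below, $C$ denotes constants that depend only on $n$ and $p$. For small $w>0$ let
\[
T(\lambda)=\Delta_{w,0}(\lambda)+\Delta_{-w,0}(\lambda)=\frac{(w-|\lambda|)_+^{n-1}}{(n-1)!}\quad\text{a.e.},\qquad\varepsilon=\frac{2w^n}{n!\,(1-w)} .
\]
The function $S(\lambda)=\sum_{j\in\Z}T(\lambda-j\varepsilon)$ has period $\varepsilon$ and mean $1-w$. Since $\int T'=0$, comparing a Riemann sum with the integral gives $|S'|\le\Var T'\le Cw^{n-2}\le C$. Hence $|S-(1-w)|\le C\varepsilon$, and $1-2w\le S\le1$ when $w$ is small.

Let $f$ be the sum of those terms of $S$ for which $w\le j\varepsilon\le1-w$. It is the spectral shift function of a finite direct sum of scalar pairs. We have $0\le f\le\one_{[0,1]}$, and $f=S$ on $[2w,1-2w]$. At most $2w/\varepsilon+1$ terms are nonzero at any point, so $|f'|\le C/w$. It follows that $g=\one_{[0,1]}-f$ satisfies
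\[
g\ge0,\qquad\|g\|_1\le6w,\qquad\Var g\le C.
\]
By \eqref{bv} and Lemma \ref{boxes}, $g$ is a sum of boxes whose sizes $u_j$ satisfy
\[
\sum_ju_j^p=\sum_{k\ge0}N_k2^{-kp}\le C\sum_{k\ge0}2^{k(n-p)}\min(w,2^{-k})\le Cw^{p-n+1}.
\]
Fix $w$ so that the right side is at most $1/2$, and let $K$ be the value of $\|V\|_p^p$ for the pair that realizes $f$.

A box of size $u$ is a rescaled copy of $\one_{[0,1]}$. It therefore splits into a rescaled copy of $f$, realized with $\|V\|_p^p=Ku^p$, and boxes whose sizes have $p$th powers adding up to at most $u^p/2$. Repeat this splitting indefinitely. The boxes left after $m$ rounds have total integral $\sum u^n\le\sum u^p\le2^{-m}$. Hence the direct sum of all the pairs obtained has spectral shift function $\one_{[0,1]}$, and it satisfies $\|V\|_p^p\le2K$.
\end{proof}

\begin{thm}
Let $n$ be even and $n-1<p<n$. If $\eta\in L^1(\R)$ has compact support and satisfies \eqref{condp}, then $\eta=\eta_n(\,\cdot\,;H,V)$ for some bounded $H$ and some $V\in\Sp_p$.
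\end{thm}

\begin{proof}
The function $\omega_\eta$ is nondecreasing, so \eqref{condp} implies that $\sum_k2^{k(n-p)}\omega_\eta(2^{1-k})<\infty$. In particular, $\eta$ is lower regular. By Lemma \ref{boxes} it is a sum of boxes, and \eqref{count} together with $n-p<1$ gives $\sum_kN_k2^{-kp}<\infty$. Realize each box by a rescaled copy of the pair in Lemma \ref{unit}, and take the direct sum. The perturbation belongs to $\Sp_p$, and $H$ is bounded because all boxes lie in the support of $\eta$.
\end{proof}

We close with two examples. The first shows that the class of Koplienko functions lies strictly between the two classes considered in \cite{gps}.

\begin{ex}\label{cantor}
Let $F\subset[0,1]$ be the Cantor set of measure $1/2$ obtained by removing, at stage $k$, the $2^{k-1}$ middle intervals of length $4^{-k}$. The function $\eta=\one_{[0,1]}+\one_F$ takes only the values $1$ and $2$ on $[0,1]$. Since $F$ is closed and nowhere dense, $\omega_\eta(r)\ge1/2$ for all $r$. Hence $\eta$ is not a spectral shift function of any even order, although it is one of every odd order.

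On the other hand, let $\zeta=\one_{[0,1]\setminus F}$. No function that agrees a.e.\ with $\zeta$ is Riemann integrable. However,
\[
\omega_\zeta(r)=\sum_{k\ge1}2^{k-1}\min(4^{-k},2r)
\]
is comparable to $\sqrt r$ for $0<r\le1$. Thus $\zeta$ is a spectral shift function of every order $n\ge2$. For even $n$, Theorem \ref{schatten} shows that it comes from a perturbation in $\Sp_p$ if and only if $p>n-1/2$.
\end{ex}

The second example displays Kadison's integer.

\begin{ex}
Let $\eta(\lambda)=(c+a\lambda)\one_{(0,1)}(\lambda)$, where $c\ge0$ and $c+a\ge0$. By Theorem \ref{main}, $\eta$ is a Koplienko function for every $H$ with spectrum $[0,1]$, whatever the slope $a$. By Theorem \ref{gaps}, it is a Koplienko function for some orthogonal projection $H$ if and only if $a\in\Z$. In that case the proof of Theorem \ref{nec2} identifies $-a$ with the integer $C-D$ of Theorem \ref{kad} for the spectral projection of $H+V$ onto $(1/2,\infty)$.
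\end{ex}

\begin{thebibliography}{99}

\bibitem{bdm}
R. Bhatia, C. Davis, A. McIntosh,
{\it Perturbation of spectral subspaces and solution of linear operator equations},
Linear Algebra Appl. {\bf 52/53} (1983), 45--67.

\bibitem{bs}
M. Sh. Birman, M. Solomyak,
{\it Double operator integrals in a Hilbert space},
Integral Equations Operator Theory {\bf 47} (2003), 131--168.

\bibitem{bj}
M. Bownik, J. Jasper,
{\it Diagonals of self-adjoint operators with finite spectrum},
Bull. Pol. Acad. Sci. Math. {\bf 63} (2015), 249--260; arXiv:1302.5106.

\bibitem{gps}
F. Gesztesy, A. Pushnitski, B. Simon,
{\it On the Koplienko spectral shift function. I. Basics},
Zh. Mat. Fiz. Anal. Geom. {\bf 4} (2008), 63--107.

\bibitem{he}
O. Hein\"avaara,
{\it Tracial joint spectral measures},
Invent. Math. {\bf 239} (2025), 505--526.

\bibitem{k1}
R. Kadison,
{\it The Pythagorean theorem. I. The finite case},
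Proc. Natl. Acad. Sci. USA {\bf 99} (2002), 4178--4184.

\bibitem{k2}
R. Kadison,
{\it The Pythagorean theorem. II. The infinite discrete case},
Proc. Natl. Acad. Sci. USA {\bf 99} (2002), 5217--5222.

\bibitem{ko}
L. S. Koplienko,
{\it Trace formula for perturbations of nonnuclear type},
Sibirsk. Mat. Zh. {\bf 25} (1984), 62--71.

\bibitem{kr}
M. G. Krein,
{\it On the trace formula in perturbation theory},
Mat. Sbornik N.S. {\bf 33(75)} (1953), 597--626.

\bibitem{pss}
D. Potapov, A. Skripka, F. Sukochev,
{\it Spectral shift function of higher order},
Invent. Math. {\bf 193} (2013), 501--538.

\bibitem{ps}
C. Pradhan, A. Skripka,
{\it Positivity of spectral shift functions and infinite-dimensional BMV conjecture},
preprint (2025).

\bibitem{sp}
B. Sendov, V. A. Popov,
{\it The averaged moduli of smoothness},
Wiley, Chichester, 1988.

\end{thebibliography}
\end{document}
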